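\documentclass[reqno]{amsproc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,euscript}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\D}{\mathrm{d}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\nbb}{\mathbb{N}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\hh}{\EuScript{H}}
\newcommand*{\kk}{\EuScript{K}}
\newcommand*{\mm}{\EuScript{M}}
\newcommand*{\ff}{\mathscr{F}}
\newcommand*{\pp}{\mathrm{p}}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\jd}[1]{\mathscr N(#1)}
\newcommand*{\ob}[1]{\mathscr R(#1)}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\sbd}{\bar{\mathbb{B}}_2}
\newcommand*{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
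\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Subnormality of arbitrary $B$-operators]
{Subnormality and $k$-hyponormality of arbitrary $B$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B20; Secondary 47A08, 47A13, 47A20}
\keywords{$B$-operator, subnormal operator, $k$-hyponormal operator,
polynomially hyponormal operator, minimal normal extension}

\begin{abstract}
Let $T=\smat{V&E\\0&X}$ be a $B$-operator on $\hh_1\oplus\hh_2$, so that
$V$ is an isometry, $V^*E=0$, and $X$ commutes with $|E|$. Chavan,
Jab{\l}o\'nski, Jung and Stochel determined when $T$ is subnormal,
assuming that $X$ is subnormal. We remove this assumption: a $B$-operator
$T$ is subnormal if and only if $X$ is subnormal and $T$ is contractive on
$\hh_1\oplus\overline{\ob{|E|}}$. This follows from a sharp result of
finite order. If $X$ is $k$-hyponormal, then the same contractivity
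condition characterizes the $k$-hyponormality of $T$. If $T$ is
$k$-hyponormal, then $X$ is $(k-1)$-hyponormal, but need not be
$k$-hyponormal. The analogous criterion for polynomial hyponormality is
necessary but not sufficient. We also characterize subnormality, and
construct the minimal normal extension, when the only assumption is that
$V$ is an isometry. If in that setting $X$ is normal, then
$2$-hyponormality forces $T$ to be a subnormal $B$-operator.
\end{abstract}
\maketitle

\section{Introduction}
Upper triangular block matrices with an isometry in the upper-left corner
appear in several parts of operator theory. They describe isometric
dilations of contractions \cite{SF70}, Brownian isometries \cite{Ag-St},
and pure hyponormal contractions \cite{SBS26}. Subnormality of a triangular
matrix is inherited by its upper-left entry, but in general not by its
lower-right entry. Indeed, every contraction is the lower-right entry of an
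isometry.

The $B$-operators (see Definition~\ref{defb}) were introduced by Chavan,
Jab{\l}o\'nski, Jung and Stochel, following the work of Agler and Stankus
\cite{Ag-St}. Let $T=\smat{V&E\\0&X}$ be a $B$-operator on
$\hh_1\oplus\hh_2$, and let $T_0$ be its restriction to
$\hh_1\oplus\overline{\ob{|E|}}$. Those authors proved that
\begin{align}\label{old}
T \text{ is subnormal} \iff T_0 \text{ is a contraction},
\end{align}
first for quasinormal $X$ \cite[Theorem~1.2]{CJJS21} and recently, after
developing a lifting theory \cite{CJJS24}, for subnormal $X$
\cite[Theorem~2.4 and Proposition~2.5]{CJJS26}. Both proofs begin with
representing measures for the sequences $\{\|X^nf\|^2\}_{n=0}^\infty$, so
they do not apply when $X$ is not known to be subnormal.

Here we settle the subnormality problem for all $B$-operators.
Theorem~\ref{main} shows that the lower-right entry of a subnormal
$B$-operator is automatically subnormal. It also shows that a $B$-operator
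with subnormal lower-right entry is subnormal as soon as it is paranormal.
In place of measures we use an algebraic identity for the Bram-Halmos form
of $T$ (Proposition~\ref{ident}). The identity respects degrees, and so it
gives information at each step between hyponormality and subnormality.
When $T_0$ is a contraction, which is necessary even for the paranormality
of $T$, we obtain
\begin{align*}
X \text{ is $k$-hyponormal}\ \Longrightarrow\ T \text{ is $k$-hyponormal}
\ \Longrightarrow\ X \text{ is $(k-1)$-hyponormal}.
\end{align*}
For no $k$ can the order in either conclusion be raised
(Theorem~\ref{khyp}).

We then drop the relations $V^*E=0$ and $X|E|=|E|X$. Theorem~\ref{free}
characterizes subnormality and polynomial hyponormality in this generality
and exhibits the minimal normal extension. For normal $X$, both relations
turn out to be consequences of $2$-hyponormality (Theorem~\ref{rigid}).
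Finally, although \eqref{old} has an exact analogue for each of the classes
of $k$-hyponormal operators, it has none for polynomially hyponormal
operators (Theorem~\ref{poly}).

The rest of this section fixes terminology, mostly as in \cite{CJJS26}. We
put $\nbb=\{1,2,\ldots\}$ and $\zbb_+=\nbb\cup\{0\}$. Given complex Hilbert
spaces $\hh$ and $\kk$, we write $\ogr{\hh,\kk}$ for the bounded operators
from $\hh$ to $\kk$, and $\ogr{\hh}$ when $\kk=\hh$. The symbols $\jd{Z}$,
$\ob{Z}$ and $|Z|$ stand for the kernel, range and modulus of $Z$, and
$\sigma(Z_1,Z_2)$ for the Taylor spectrum of a commuting pair.

Restrictions of normal operators to invariant subspaces are called
\emph{subnormal}. For $k\in\zbb_+$, we call $Z\in\ogr{\hh}$
\emph{$k$-hyponormal} (see \cite{Ath88,Cu90}) if
\begin{align*}
\sum_{i,j=0}^k\is{Z^if_j}{Z^jf_i}\Ge0,\qquad f_0,\ldots,f_k\in\hh.
\end{align*}
Every operator is $0$-hyponormal, and $1$-hyponormality is the usual
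hyponormality $ZZ^*\Le Z^*Z$. By the Bram-Halmos theorem \cite{Br55,Co91},
$Z$ is subnormal if and only if it is $k$-hyponormal for all $k$. We call
$Z$ \emph{polynomially hyponormal} if $p(Z)$ is hyponormal for every
polynomial $p$, and \emph{paranormal} if $\|Zf\|^2\Le\|Z^2f\|\|f\|$ for all
$f\in\hh$. Hyponormal operators are paranormal.

\begin{dfn}[{\cite{CJJS21,CJJS26}}]\label{defb}
Let $\hh_1$ and $\hh_2$ be nonzero Hilbert spaces. We call
$T=\smat{V&E\\0&X}\in\ogr{\hh_1\oplus\hh_2}$ a $B$-operator if
\begin{gather}
V^*V=I,\label{b1}\\
V^*E=0,\label{b2}\\
X|E|=|E|X.\label{b3}
\end{gather}
It is of class $\mathscr S$ if, moreover, $X$ is subnormal.
\end{dfn}

\section{Main results}
Let $T$ be a $B$-operator. By \eqref{b3}, the spaces
$\hh_{2,0}:=\overline{\ob{|E|}}$ and $\jd{E}$ reduce $X$. Denoting the
corresponding parts of $X$ by $X_0$ and $X_1$, we have (cf.\
\cite[Lemma~8.1]{CJJS26})
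\begin{align}\label{split}
T=T_0\oplus X_1,\quad\text{where } T_0:=T|_{\hh_1\oplus\hh_{2,0}}.
\end{align}
We allow $E=0$, in which case $T_0=V$. The operator $T_0$ is a contraction
exactly when $X^*X+E^*E\Le I$ on $\hh_{2,0}$. Let $\sbd$ be the closed unit
ball of $\cbb^2$, and put $\varXi:=\sbd\cup(\cbb\times\{0\})$.

The first theorem makes no assumption on the lower-right entry.

\begin{thm}\label{main}
For every $B$-operator $T=\smat{V&E\\0&X}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is subnormal,
\item[(ii)] $X$ is subnormal and $T$ is paranormal,
\item[(iii)] $X$ is subnormal and $T_0$ is a contraction,
\item[(iv)] $X$ is subnormal and $\sigma(X,|E|)\subseteq\varXi$.
\end{enumerate}
\end{thm}

Within the class $\mathscr S$, the equivalence of (i), (iii) and (iv) is
due to \cite{CJJS26}. Theorem~\ref{main} adds condition (ii) and shows
that there are no subnormal $B$-operators outside that class. It is the
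limiting case of the next result.

\begin{thm}\label{khyp}
Let $T=\smat{V&E\\0&X}$ be a $B$-operator and let $k\in\nbb$.
\begin{enumerate}
\item[(i)] If $X$ is $k$-hyponormal, then the following are equivalent:
\begin{enumerate}
\item[(i-a)] $T$ is $k$-hyponormal,
\item[(i-b)] $T$ is paranormal,
\item[(i-c)] $T_0$ is a contraction,
\item[(i-d)] $\sigma(X,|E|)\subseteq\varXi$.
\end{enumerate}
\item[(ii)] If $T$ is $k$-hyponormal, then $T_0$ is a contraction and $X$
is $(k-1)$-hyponormal.
\end{enumerate}
Both orders are optimal. For every $k\in\nbb$, there is a $k$-hyponormal
$B$-operator for which $X$ is not $k$-hyponormal, and there is a
contractive $B$-operator with $k$-hyponormal $X$ which is not
$(k+1)$-hyponormal.
\end{thm}

We next keep only \eqref{b1} from Definition~\ref{defb}. Then neither of
$T$ and $X$ need inherit subnormality from the other, even if $T$ is a
contraction (see Example~\ref{nocomm}). The role of $X$ passes to the
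operator that $X$ induces for a smaller seminorm on $\hh_2$.

\begin{thm}\label{free}
Let $T=\smat{V&E\\0&X}\in\ogr{\hh_1\oplus\hh_2}$, where $V$ is an isometry
and $E$, $X$ are arbitrary. Then $T$ is subnormal \textup{(}respectively,
polynomially hyponormal\/\textup{)} if and only if the following three
conditions hold:
\begin{enumerate}
\item[(a)] $V^*E=0$,
\item[(b)] $\sum_{n=0}^\infty\|EX^nf\|^2\Le\|f\|^2$ for all $f\in\hh_2$,
\item[(c)] $RP^{1/2}=P^{1/2}X$ for some subnormal \textup{(}respectively,
polynomially hyponormal\/\textup{)} operator $R$ on $\overline{\ob{P}}$,
where $P:=I-\sum_{n=0}^\infty X^{*n}E^*EX^n$.
\end{enumerate}
Moreover, suppose that $T$ is subnormal. Let $U$ be a minimal unitary
extension of $V$ and $M$ a minimal normal extension of $R$. Then
$U\oplus M$ is a minimal normal extension of $T$ under the isometric
embedding
\begin{align}\label{embed}
J(g,f)=\Big(g+\sum_{n=0}^\infty U^{*(n+1)}EX^nf,\ P^{1/2}f\Big),
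\qquad g\in\hh_1,\ f\in\hh_2.
\end{align}
\end{thm}

The series defining $P$ converges strongly by (b). For $B$-operators with
injective $E$, the operator $M$ is identified in Corollary~\ref{mne}. When
the lower-right entry is normal, a condition of order two already implies
\eqref{b2} and \eqref{b3}.

\begin{thm}\label{rigid}
Let $T=\smat{V&E\\0&X}\in\ogr{\hh_1\oplus\hh_2}$, where $V$ is an isometry,
$X$ is normal, and $E$ is arbitrary. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is subnormal,
\item[(ii)] $T$ is $2$-hyponormal,
\item[(iii)] $T$ is a $B$-operator and $T_0$ is a contraction.
\end{enumerate}
\end{thm}

Hyponormality does not suffice in (ii); see Example~\ref{nocomm}. The last
theorem shows that exactly one half of the equivalence
(i)$\Leftrightarrow$(iii) of Theorem~\ref{main} survives for polynomial
hyponormality.

\begin{thm}\label{poly}
If a $B$-operator $T=\smat{V&E\\0&X}$ is polynomially hyponormal, then $X$
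is polynomially hyponormal and $T_0$ is a contraction. The converse is
false, even when $|E|$ is a positive multiple of the identity.
\end{thm}

Section~\ref{Sec.3} collects the facts about Bram-Halmos forms that we
need. Theorems~\ref{main} and~\ref{khyp} are proved in
Section~\ref{Sec.4}, Theorems~\ref{free} and~\ref{rigid} in
Section~\ref{Sec.5}, and Theorem~\ref{poly} in Section~\ref{Sec.6}.

\section{\label{Sec.3}Operator-theoretic preliminaries}
Let $\ff_\infty(\hh)$ be the space of polynomials $F=\sum_j\zeta^jf_j$ in
an indeterminate $\zeta$ with coefficients in $\hh$. For $k\in\zbb_+$, let
$\ff_k(\hh)$ be the subspace of polynomials of degree at most $k$. Set
\begin{align*}
\ff_\pp(\hh):=\{f+p(\zeta)g\colon f,g\in\hh,\ p\in\cbb[\zeta]\}.
\end{align*}
We omit $\hh$ when it is clear from the context. Operators act on
polynomials coefficientwise, and hence preserve each of the families
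$\ff_\kappa$, $\kappa\in\zbb_+\cup\{\infty,\pp\}$.

Given $Z,D\in\ogr{\hh}$ with $D=D^*$, define a Hermitian form on
$\ff_\infty(\hh)$ by
\begin{align*}
[F,F']_{Z,D}:=\sum_{i,j}\is{DZ^if_j}{Z^jf'_i},\qquad
F=\sum_j\zeta^jf_j,\quad F'=\sum_i\zeta^if'_i.
\end{align*}
We abbreviate $[F,F]_{Z,D}$ to $[F]_{Z,D}$, and we drop $D$ if $D=I$. If
$Z$ is normal, then $[F]_Z=\|\sum_jZ^{*j}f_j\|^2$. An operator $Z$ is
$k$-hyponormal, subnormal, or polynomially hyponormal if and only if
$[\,\cdot\,]_Z\Ge0$ on $\ff_k$, $\ff_\infty$, or $\ff_\pp$, respectively.
The last assertion follows from the formula
\begin{align*}
[f+p(\zeta)g]_Z=\|f+W^*g\|^2+\|Wg\|^2-\|W^*g\|^2,\qquad W:=p(Z^*)^*.
\end{align*}

The following rules are immediate from the definition:
\begin{gather}
[\zeta F,F']_{Z,D}=[F,ZF']_{Z,D},\label{r1}\\
[WF,WF']_{Z',D'}=[F,F']_{Z,W^*D'W}\quad\text{if } WZ=Z'W,\label{r2}\\
[BF,F']_{Z,D}=[F,BF']_{Z,D}=[F,F']_{Z,BD}.\label{r3}
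\end{gather}
In \eqref{r2}, $Z'$ and $D'$ may act on another space. In \eqref{r3}, $B$
is selfadjoint and commutes with $Z$ and $D$. From \eqref{r1} and
\eqref{r2} we get
\begin{align}\label{r4}
[\zeta F]_{Z,D}=[ZF]_{Z,D},\qquad
[\zeta ZF,F']_{Z,D}=[F,F']_{Z,Z^*DZ}.
\end{align}

The first lemma says that a norm bound for $Z$ can be inserted into a
positive form at the cost of one degree. Its proof adapts the
log-convexity argument that is standard in connection with Bram's theorem.
For related inequalities, see \cite{CJP03,EJP08}.

\begin{lem}\label{local}
Let $Z,C,D\in\ogr{\hh}$, where $D\Ge0$, $Z^*Z\Le C$, and $C$ commutes with
$Z$ and $D$. Let $k\in\nbb$. If $[\,\cdot\,]_{Z,D}\Ge0$ on $\ff_k$, then
$[\,\cdot\,]_{Z,CD-Z^*DZ}\Ge0$ on $\ff_{k-1}$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$, and put $B=(C+\varepsilon I)^{-1/2}$ and $Y=ZB=BZ$.
Then $\|Y\|\Le1$. We omit the subscripts $Z,D$. Let $F\in\ff_{k-1}$. By
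\eqref{r1} and \eqref{r3}, $[YF]=[\zeta BYF,F]$. The Cauchy-Schwarz
inequality on $\ff_k$ and \eqref{r4} give
\begin{align*}
[YF]^2\Le[\zeta BYF]\,[F]=[Y^2F]\,[F].
\end{align*}
Hence the numbers $a_n:=[Y^nF]\Ge0$ satisfy $a_{n+1}^2\Le a_na_{n+2}$.
They are bounded because $\|Y\|\Le1$. If $a_1>a_0$, then $a_0>0$ and
$a_n\Ge a_0(a_1/a_0)^n$ for all $n$, which is impossible. Thus
$[YF]\Le[F]$. Replacing $F$ by $B^{-1}F$ and using \eqref{r2}, we obtain
$[F]_{Z,Z^*DZ}\Le[F]_{Z,(C+\varepsilon I)D}$. Now let $\varepsilon\to0$.
\end{proof}

In the opposite direction no degree is lost.

\begin{lem}\label{descent}
Let $Z,C,D\in\ogr{\hh}$, where $C,D\Ge0$ and $C$ commutes with $Z$ and
$D$. Let $\kappa\in\zbb_+\cup\{\infty,\pp\}$. If
$[\,\cdot\,]_{Z,CD-Z^*DZ}\Ge0$ on $\ff_\kappa$, then
$[\,\cdot\,]_{Z,D}\Ge0$ on $\ff_\kappa$.
\end{lem}

\begin{proof}
Testing the hypothesis on constant polynomials gives $Z^*DZ\Le CD$. The
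spectral projections $Q_0$ and $Q_\delta$ of $C$ for the sets $\{0\}$ and
$[\delta,\infty)$, $\delta>0$, commute with $Z$ and $D$, and
\begin{align*}
[F]_{Z,D}=[Q_0F]_{Z,D}+\lim_{\delta\to0+}[Q_\delta F]_{Z,D}.
\end{align*}
We may therefore assume that $C=0$ or that $C$ is invertible. Let
$F=\sum_{j=0}^m\zeta^jf_j\in\ff_\kappa$. If $C=0$, then $DZ=0$, and so
$[F]_{Z,D}=\is{Df_0}{f_0}\Ge0$.

Suppose that $C$ is invertible, and put $Y=C^{-1/2}Z$. Since
$Y^*DY\Le D$, the operators $Y^{*n}DY^n$ decrease strongly to an operator
$L\Ge0$. It commutes with $C$ and satisfies $Y^*LY=L$. The hypothesis,
applied to $C^{-1/2}Y^nF$, reads $[Y^nF]_{Z,D}\Ge[Y^{n+1}F]_{Z,D}$. Hence,
by \eqref{r2},
\begin{align*}
[F]_{Z,D}\Ge\lim_{n\to\infty}[F]_{Z,Y^{*n}DY^n}=[F]_{Z,L}.
\end{align*}
Set $g_j=C^{j/2}f_j$. As $Y^*LY=L$, the operator $Y^{*b}LY^a$ depends only
on $a-b$. Therefore
\begin{align*}
[F]_{Z,L}=\sum_{i,j=0}^m\is{LY^ig_j}{Y^jg_i}
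=\sum_{i,j=0}^m\is{LY^{m-j}g_j}{Y^{m-i}g_i}
=\Big\|L^{1/2}\sum_{j=0}^mY^{m-j}g_j\Big\|^2,
\end{align*}
which is nonnegative.
\end{proof}

Positivity of a weighted form can be expressed through an intertwining
relation.

\begin{lem}\label{induced}
Let $Z,D\in\ogr{\hh}$ with $D\Ge0$, and let
$\kappa\in\nbb\cup\{\infty,\pp\}$. Then $[\,\cdot\,]_{Z,D}\Ge0$ on
$\ff_\kappa$ if and only if there is $R\in\ogr{\overline{\ob{D}}}$ such
that $RD^{1/2}=D^{1/2}Z$ and $[\,\cdot\,]_R\Ge0$ on $\ff_\kappa$. In this
case $\|R\|\Le\|Z\|$.
\end{lem}

\begin{proof}
Suppose that $[\,\cdot\,]_{Z,D}\Ge0$ on $\ff_\kappa$. Since
$\ff_1\subseteq\ff_\kappa$, Lemma~\ref{local} with $k=1$ and $C=\|Z\|^2I$
gives $Z^*DZ\Le\|Z\|^2D$. So the relation $RD^{1/2}=D^{1/2}Z$ defines a
unique operator $R$ on $\overline{\ob{D}}$, and $\|R\|\Le\|Z\|$. Whenever
this relation holds, \eqref{r2} gives $[D^{1/2}F]_R=[F]_{Z,D}$. Both
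implications follow, because $\ob{D^{1/2}}$ is dense in
$\overline{\ob{D}}$.
\end{proof}

\section{\label{Sec.4}Subnormality via Bram-Halmos forms}
Let $T=\smat{V&E\\0&X}$ act on $\hh=\hh_1\oplus\hh_2$ and satisfy
\eqref{b1} and \eqref{b2}. From now on we write
\begin{align*}
A:=|E|,\qquad\varDelta:=I-A^2-X^*X,
\end{align*}
and $\pi\colon\hh\to\hh_2$ denotes the coordinate projection. We have
$\pi T=X\pi$ and $I-T^*T=\pi^*\varDelta\pi$. Thus \eqref{r2} yields
\begin{align}\label{defect}
[H,H']_{T,I-T^*T}=[\pi H,\pi H']_{X,\varDelta},
\qquad H,H'\in\ff_\infty(\hh).
\end{align}
The upper-right entry of $T^n$ is $E_n=\sum_{j=0}^{n-1}V^{n-1-j}EX^j$. The
ranges of the summands are orthogonal to each other and to $\ob{V^n}$.
Hence, as in \cite[Lemma~5.1]{CJJS26},
\begin{align}\label{powers}
\|T^n(g,f)\|^2=\|g\|^2+\|E_nf\|^2+\|X^nf\|^2,\qquad
\|E_nf\|^2=\sum_{j=0}^{n-1}\|EX^jf\|^2.
\end{align}

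\begin{lem}\label{para}
If $T$ is a paranormal $B$-operator, then $T_0$ is a contraction.
\end{lem}

\begin{proof}
For $\delta>0$, let $\mm_\delta$ be the spectral subspace of $A^2$ for
$[\delta,\infty)$. It reduces $X$, so $T':=T|_{\hh_1\oplus\mm_\delta}$ is
a well-defined paranormal operator. Put $m=\|T'\|^2$. Paranormality gives
$\|T'^2\|^2\Ge m^2$. Suppose that $m>1$. For $f\in\mm_\delta$, it follows
from \eqref{powers} that
\begin{align*}
\|T^2(0,f)\|^2&=\|Ef\|^2+\|T(0,Xf)\|^2\Le\|Ef\|^2+m\|Xf\|^2\\
&\Le\|Ef\|^2+m\big(m\|f\|^2-\|Ef\|^2\big)
\Le\big(m^2-(m-1)\delta\big)\|f\|^2.
\end{align*}
By \eqref{powers} again,
$\|T'^2\|^2\Le\max\{1,m^2-(m-1)\delta\}<m^2$, a contradiction. So
$\|T'\|\Le1$. It remains to note that $\bigcup_{\delta>0}\mm_\delta$ is
dense in $\hh_{2,0}$.
\end{proof}

The next identity is the main tool of this section. It is obtained by
dividing by $I-\zeta T$ and completing a square.

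\begin{pro}\label{ident}
Let $T$ be a $B$-operator and let $k\in\nbb$. Every $H\in\ff_k(\hh)$ can be
written as
\begin{align}\label{divide}
H=\zeta^k(g,f)+(I-\zeta T)K,\qquad (g,f)\in\hh,\quad K\in\ff_{k-1}(\hh).
\end{align}
With $F:=\pi K$ and $\varLambda:=I-A^2-\zeta X$, we then have
\begin{align}\label{key}
[H]_T=\|g\|^2+\|E_kf\|^2+[\zeta^kf+\varLambda F]_X+[AF]_{X,\varDelta}.
\end{align}
In particular, $T$ is $k$-hyponormal if and only if the sum of the last
three terms in \eqref{key} is nonnegative for all $f\in\hh_2$ and
$F\in\ff_{k-1}(\hh_2)$.
\end{pro}

\begin{proof}
Given $H=\sum_{j=0}^k\zeta^jh_j$, put $u_0=h_0$ and $u_j=h_j+Tu_{j-1}$ for
$1\Le j\Le k$. Then \eqref{divide} holds with $(g,f)=u_k$ and
$K=\sum_{j<k}\zeta^ju_j$.

Set $H_1=(I-\zeta T)K$. By \eqref{r4}, \eqref{defect} and \eqref{r3},
\begin{align*}
[H_1,H']_T=[K,H']_{T,I-T^*T}=[F,\pi H']_{X,\varDelta}
=[\varLambda F,\pi H']_X,\qquad H'\in\ff_\infty(\hh).
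\end{align*}
Apply this to $H'=\zeta^k(g,f)$ and to $H'=H_1$, noting that
$\pi H_1=\varLambda F+A^2F$. This gives
\begin{align*}
[H]_T=\|T^k(g,f)\|^2+2\re\,[\varLambda F,\zeta^kf]_X+[\varLambda F]_X
+[F,A^2F]_{X,\varDelta}.
\end{align*}
By \eqref{powers}, the first term equals
$\|g\|^2+\|E_kf\|^2+[\zeta^kf]_X$. By \eqref{r3}, the last term equals
$[AF]_{X,\varDelta}$. This proves \eqref{key}. The final assertion follows
because $g$, $f$ and $K$ in \eqref{divide} can be chosen freely.
\end{proof}

Our examples all have the following form. Given $X,A\in\ogr{\hh_2}$ with
$A\Ge0$, let $V$ be the unilateral shift on
$\hh_1=\ell^2(\zbb_+,\hh_2)$, let $Ef=(Af,0,0,\ldots)$, and put
\begin{align*}
T_{X,A}:=\begin{bmatrix}V&E\\0&X\end{bmatrix}.
\end{align*}
Then \eqref{b1} and \eqref{b2} hold and $|E|=A$. If $AX=XA$, then
$T_{X,A}$ is a $B$-operator.

\begin{proof}[Proof of Theorem~\ref{khyp}]
(i) The implication (i-a)$\Rightarrow$(i-b) holds for every operator, and
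(i-b)$\Rightarrow$(i-c) is Lemma~\ref{para}.

(i-c)$\Rightarrow$(i-a) Since $X$ is $k$-hyponormal, the third term in
\eqref{key} is nonnegative. On $\hh_{2,0}$ we have $X_0^*X_0\Le I-A^2$.
Lemma~\ref{local}, with $Z=X_0$, $C=(I-A^2)|_{\hh_{2,0}}$ and $D=I$, shows
that
\begin{align}\label{half}
[\,\cdot\,]_{X,\varDelta}\Ge0\quad\text{on }\ff_{k-1}(\hh_{2,0}).
\end{align}
As $AF\in\ff_{k-1}(\hh_{2,0})$, the fourth term in \eqref{key} is
nonnegative too.

(i-c)$\Leftrightarrow$(i-d) We use the following known fact (see
\cite[Lemmas~4.3 and~4.4]{CJJS26}): if a hyponormal operator $Z$ commutes
with $B\Ge0$, then $\sigma(Z,B)\subseteq\sbd$ if and only if
$Z^*Z+B^2\Le I$. Recall also that the Taylor spectrum of an orthogonal sum
of two pairs is the union of their spectra, and that
$\sigma(Z,B)\subseteq\sigma(Z)\times\sigma(B)$. If (i-c) holds, then
\begin{align*}
\sigma(X,A)=\sigma(X_0,A|_{\hh_{2,0}})\cup\sigma(X_1,0)\subseteq\varXi.
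\end{align*}
Conversely, assume (i-d), and let $\mm_\delta$ be as in the proof of
Lemma~\ref{para}. The spectrum of the restriction of $(X,A)$ to
$\mm_\delta$ lies in $\varXi$ and misses $\cbb\times\{0\}$. Hence
$X^*X+A^2\Le I$ on each $\mm_\delta$, and (i-c) follows.

(ii) By Lemma~\ref{para}, $T_0$ is a $k$-hyponormal contraction.
Lemma~\ref{local}, with $Z=T_0$ and $C=D=I$, together with \eqref{defect},
gives \eqref{half}. Now Lemma~\ref{descent}, with $Z=X_0$,
$C=(I-A^2)|_{\hh_{2,0}}\Ge0$ and $D=I$, shows that $X_0$ is
$(k-1)$-hyponormal. By \eqref{split}, $X_1$ is $k$-hyponormal. This proves
(ii).

To prove optimality we use the Bergman shift with a modified first weight.
This family, and its thresholds of $k$-hyponormality, are well known (see
\cite{Cu90,AE14}); we derive what is needed. Let $r,\varepsilon\in(0,1)$,
and let $\nu$ be normalized area measure on the disc $\{|z|<r\}$. Let
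$\hh_2$ be the Bergman space of this disc with the equivalent norm
\begin{align*}
\|f\|^2=\int|f|^2\,\D\nu-\varepsilon|f(0)|^2,
\end{align*}
and let $X$ be multiplication by $z$. Identify $F=\sum_j\zeta^jf_j$ with
the function $F(z)=\sum_j\bar z^jf_j(z)$. Then
\begin{align}\label{berg}
[F,F']_X=\int F\overline{F'}\,\D\nu-\varepsilon F(0)\overline{F'(0)}.
\end{align}
Averaging $F\in\ff_n$ over rotations does not increase
$\int|F|^2\,\D\nu$. It replaces $F$ by $p(|z|^2/r^2)$, where $p$ is a
polynomial of degree at most $n$ with $p(0)=F(0)$, and all polynomials of
degree at most $n$ arise in this way. The $j$th orthonormal Legendre
polynomial on $[0,1]$ has squared value $2j+1$ at $0$. Consequently,
\begin{align}\label{legendre}
\min\Big\{\int|F|^2\,\D\nu\colon F\in\ff_n,\ F(0)=1\Big\}
=\Big(\sum_{j=0}^n(2j+1)\Big)^{-1}=\frac1{(n+1)^2}.
\end{align}
Thus $X$ is $n$-hyponormal if and only if $\varepsilon\Le(n+1)^{-2}$. For
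$q\in(0,1)$, consider the $B$-operator $T=T_{X,A}$ with $A=\sqrt{1-q}\,I$.

First take $r=q<1/(k+1)$ and $\varepsilon=(1-q)^2/k^2$. Then
$\varepsilon>(k+1)^{-2}$, so $X$ is not $k$-hyponormal. The map
$\varLambda$ acts as multiplication by $q-|z|^2\Ge q(1-q)$. For
$f\in\hh_2$ and $F\in\ff_{k-1}$, formulas \eqref{berg} and
\eqref{legendre} give
\begin{align*}
[\zeta^kf+\varLambda F]_X&\Ge-\varepsilon q^2|F(0)|^2,\\
[AF]_{X,\varDelta}=(1-q)[\varLambda F,F]_X
&\Ge(1-q)\Big(\frac{q(1-q)}{k^2}-\varepsilon q\Big)|F(0)|^2
=\varepsilon q^2|F(0)|^2.
\end{align*}
By Proposition~\ref{ident}, $T$ is $k$-hyponormal.

Next take $r=1/2$ and $\varepsilon=(k+1)^{-2}$. Then $X$ is $k$-hyponormal
but not $(k+1)$-hyponormal, and its norm equals its spectral radius $1/2$.
So $T$ is a contraction for $q\Ge1/4$. As $q\to1$, $T$ tends in norm to
$V\oplus X$. Since the $(k+1)$-hyponormal operators form a norm closed set,
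$T$ is not $(k+1)$-hyponormal for $q$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $T$ is subnormal, then $X$ is $(k-1)$-hyponormal for every $k\in\nbb$
by Theorem~\ref{khyp}(ii). Hence $X$ is subnormal by the Bram-Halmos
theorem. So $X$ is subnormal under each of the conditions (i)-(iv), and
their equivalence follows by applying Theorem~\ref{khyp}(i) for all $k$.
\end{proof}

\section{\label{Sec.5}Subnormality without the commutation relation}
The embedding \eqref{embed} is modelled on the standard construction of a
coisometric extension of a contraction (cf.\ \cite{SF70}), with $E$ in
place of the defect operator. The necessity of $V^*E=0$ was observed for
pure hyponormal contractions in \cite[Proposition~2.1]{SBS26}.

\begin{proof}[Proof of Theorem~\ref{free}]
If $T$ is hyponormal, then
\begin{align}\label{orth}
\|g\|^2+\|E^*Vg\|^2=\|T^*(Vg,0)\|^2\Le\|T(Vg,0)\|^2=\|g\|^2,
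\qquad g\in\hh_1,
\end{align}
which gives (a). If $T^n$ is also hyponormal, then
$\|E_n^*g\|\Le\|T^{*n}(g,0)\|\Le\|g\|$, so $\|E_n\|\Le1$. By
\eqref{powers}, (a) and (b) therefore hold whenever $T$ is polynomially
hyponormal, and in particular whenever $T$ is subnormal. We assume (a) and
(b) for the rest of the proof.

Let $U$ act on $\kk_1$. By minimality, the increasing union
$\bigcup_nU^{*n}\hh_1$ is dense in $\kk_1$. The subspaces
$U^{*(n+1)}\jd{V^*}$, $n\in\zbb_+$, are orthogonal to each other and to
$\hh_1$. Hence
\begin{align*}
\varPhi f:=\sum_{n=0}^\infty U^{*(n+1)}EX^nf,\qquad f\in\hh_2,
\end{align*}
defines an operator from $\hh_2$ to $\kk_1\ominus\hh_1$ with
$\varPhi^*\varPhi=I-P$ and $U\varPhi=E+\varPhi X$. The operator
$\varTheta(g,f):=g+\varPhi f$ thus satisfies
\begin{align}\label{theta}
\varTheta T=U\varTheta,\qquad\varTheta^*\varTheta+\pi^*P\pi=I.
\end{align}
By \eqref{r2}, for every $H=\sum_j\zeta^j(g_j,f_j)$ we have
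\begin{align}\label{two}
[H]_T=\Big\|\sum_jU^{*j}(g_j+\varPhi f_j)\Big\|^2+[\pi H]_{X,P}.
\end{align}
According to Lemma~\ref{induced}, condition (c) means that
$[\,\cdot\,]_{X,P}\Ge0$ on $\ff_\infty$ (respectively, on $\ff_\pp$). Its
sufficiency is now clear from \eqref{two}.

Suppose that $T$ is subnormal, and let $F\in\ff_\infty(\hh_2)$. For
$H=(0,F)+\zeta^n(g,0)$, the first term in \eqref{two} is
$\|x+U^{*n}g\|^2$, where $x\in\kk_1$ depends only on $F$. A suitable
choice of $n$ and $g$ makes this term arbitrarily small. Hence
$[F]_{X,P}\Ge0$.

Suppose that $T$ is polynomially hyponormal, and let
$F=f+p(\zeta)f'\in\ff_\pp(\hh_2)$. For $n\in\nbb$ with $n>\deg p$ and for
$\varepsilon>0$, put $p_\varepsilon(\zeta)=p(\zeta)+\varepsilon\zeta^n$ and
$s(z)=z^np_\varepsilon(1/z)$. Since $s(0)=\varepsilon$, the polynomials
$z^n$ and $s$ are coprime. By B\'ezout's identity, the vectors
\begin{align*}
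g+p_\varepsilon(U^*)g'=U^{*n}\big(V^ng+s(V)g'\big),\qquad g,g'\in\hh_1,
\end{align*}
fill out $U^{*n}\hh_1$. Apply \eqref{two} to
$H=(g,f)+p_\varepsilon(\zeta)(g',f')$ and minimize over $g$ and $g'$. This
gives
\begin{align*}
0\Le\dist\big(\varPhi f+p_\varepsilon(U^*)\varPhi f',\,U^{*n}\hh_1\big)^2
+[f+p_\varepsilon(\zeta)f']_{X,P}.
\end{align*}
Letting first $\varepsilon\to0$ and then $n\to\infty$, we get
$[F]_{X,P}\Ge0$.

It remains to prove the ``moreover'' part. Let $M$ act on $\kk_2$. By
\eqref{theta} and (c), $J$ is an isometry and $JT=(U\oplus M)J$. A closed
subspace that reduces $U\oplus M$ and contains $J\hh$ contains
$\hh_1\oplus\{0\}$, and hence $\kk_1\oplus\{0\}$. It then contains
$\{0\}\oplus\ob{P^{1/2}}$, and hence $\{0\}\oplus\kk_2$. So the extension
is minimal.
\end{proof}

For a $B$-operator, $M$ can be read off from a minimal normal extension
$N$ of $X$. Recall that $A=|E|$ extends uniquely to a positive operator
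$\widehat A$ commuting with $N$ (see \cite{Br55} and
\cite[Theorem~II.10.5]{Co91}). In view of \eqref{split}, it is enough to
consider injective $E$.

\begin{cor}\label{mne}
Let $T$ be a subnormal $B$-operator with $E$ injective, let $U$, $N$ and
$\widehat A$ be as above, and put
$\widehat\varDelta=I-\widehat A^{\,2}-N^*N$. Then the minimal normal
extension of $T$ is unitarily equivalent to
$U\oplus N|_{\overline{\ob{\widehat\varDelta}}}$.
\end{cor}

\begin{proof}
The vectors $x=\sum_jN^{*j}f_j$, where
$F=\sum_j\zeta^jf_j\in\ff_\infty(\hh_2)$, are dense in the space of $N$.
By \eqref{half}, $\is{\widehat\varDelta x}{x}=[F]_{X,\varDelta}\Ge0$, so
$\widehat\varDelta\Ge0$. Since $\widehat Ax=\sum_jN^{*j}Af_j$, the operator
$\widehat A$ has dense range and is therefore injective. Thus the joint
spectral measure of $(N^*N,\widehat A^{\,2})$ is carried by
$\{(t,s)\colon t\Ge0,\ s>0,\ t+s\Le1\}$. The operator
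$\widehat P:=I-\sum_{n=0}^\infty\widehat A^{\,2}(N^*N)^n$ corresponds to
the function $(1-t-s)/(1-t)$. So it is positive, commutes with $N$, and
has the same kernel as $\widehat\varDelta$.

For $f\in\hh_2$ we have $\is{\widehat Pf}{f}=\is{Pf}{f}$. Hence
$P^{1/2}f\mapsto\widehat P^{1/2}f$ extends to an isometry intertwining $R$
with $N$. Finally,
$\bigvee_nN^{*n}\widehat P^{1/2}\hh_2=\overline{\ob{\widehat P}}
=\overline{\ob{\widehat\varDelta}}$, and Theorem~\ref{free} applies.
\end{proof}

The next proof uses the asymmetric Putnam-Fuglede theorem
\cite{SW76,MRT81}:
\begin{align}\label{fuglede}
\begin{minipage}{65ex}
\emph{If $Z$ is hyponormal, $N$ is normal, and $ZW=WN$ for a bounded
operator $W$, then $Z^*W=WN^*$.}
\end{minipage}
\end{align}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The implication (iii)$\Rightarrow$(i) is contained in Theorem~\ref{main}
(and already in \cite[Theorem~1.2]{CJJS21}), and (i)$\Rightarrow$(ii) is
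clear.

(ii)$\Rightarrow$(iii) By \eqref{orth}, $V^*E=0$. In view of
Lemma~\ref{para}, it suffices to show that $X$ commutes with $E^*E$.

Fix $\rho>1$. Let $\mm$ be the spectral subspace of $X$ for
$\{|z|\Ge\rho\}$, and let $N=X|_\mm$. The formula
\begin{align*}
Wf=\Big(\sum_{n=0}^\infty V^nEN^{-n-1}f,\ f\Big),\qquad f\in\mm,
\end{align*}
defines a bounded operator with $TW=WN$. By \eqref{fuglede},
$T^*Wf=WN^*f$. Comparing second coordinates and using $E^*V=0$, we get
$E^*EN^{-1}f=0$. Thus $E$ vanishes on $\mm$, and hence on the spectral
subspace of $X$ for $\{|z|>1\}$. That subspace reduces $T$, and after
splitting it off we may assume that $\|X\|\Le1$.

Now $\sigma(T)\subseteq\sigma(V)\cup\sigma(X)$ lies in the closed unit
disc. Being hyponormal, $T$ is a contraction, so $\varDelta\Ge0$. By
Lemma~\ref{local} and \eqref{defect}, $[\,\cdot\,]_{X,\varDelta}\Ge0$ on
$\ff_1$. Regard $W_1:=\varDelta^{1/2}$ as an operator from $\hh_2$ to
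$\overline{\ob{\varDelta}}$. Lemma~\ref{induced} provides a hyponormal
operator $Z$ with $ZW_1=W_1X$. By \eqref{fuglede}, $W_1^*Z=XW_1^*$, whence
\begin{align*}
\varDelta X=W_1^*ZW_1=X\varDelta.
\end{align*}
Since $X$ is normal, it commutes with $E^*E=I-X^*X-\varDelta$.
\end{proof}

\begin{exa}\label{nocomm}
If $\|X\|<1$ and $A=(I-X^*X)^{1/2}$, then $T_{X,A}$ is an isometry with
injective upper-right entry. So without \eqref{b3}, subnormality of $T$
does not even imply hyponormality of $X$.

In the other direction, let $\hh_2=\cbb^2$ and $T=T_{X,A}$, where
\begin{align*}
X=\begin{bmatrix}0&0\\0&1/3\end{bmatrix},\qquad
A^2=\frac16\begin{bmatrix}3&1\\1&3\end{bmatrix}.
\end{align*}
Then $\frac13I\Le A^2\Le\frac23I$, so $T$ is a contraction. For
$H=(g_0,f_0)+\zeta(g_1,f_1)$, we have
\begin{align*}
[H]_T&=\|Vg_0+Ef_0+g_1\|^2+\|f_0\|^2-\|Af_0\|^2\\
&\qquad+2\re\is{Xf_0}{f_1}+\|Af_1\|^2+\|Xf_1\|^2
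\Ge\tfrac13\big(\|f_0\|-\|f_1\|\big)^2.
\end{align*}
Thus $T$ is a hyponormal contraction with normal lower-right entry. Since
$XA^2\neq A^2X$, Theorem~\ref{rigid} shows that $T$ is not
$2$-hyponormal.\hfill$\diamondsuit$
\end{exa}

\section{\label{Sec.6}Polynomial hyponormality}
The counterexample in Theorem~\ref{poly} is obtained by an existence
argument based on two known results. Curto and Putinar \cite{CP91,CP93}
proved that there is a polynomially hyponormal operator which is not
subnormal. Agler \cite{Ag85} proved that a contraction $Y$ is subnormal if
and only if
\begin{align*}
\beta_n(Y):=\sum_{j=0}^n(-1)^j\binom njY^{*j}Y^j\Ge0,\qquad n\in\zbb_+.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{poly}]
Let $T$ be a polynomially hyponormal $B$-operator. By Lemma~\ref{para},
$T_0$ is a contraction, so $C:=I-A^2\Ge0$. By Theorem~\ref{free} and
Lemma~\ref{induced}, $[\,\cdot\,]_{X,P}\Ge0$ on $\ff_\pp$. The positive
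operator $G:=I-P=\sum_{n=0}^\infty X^{*n}A^2X^n$ commutes with $A$ and
satisfies $X^*GX=G-A^2$. Hence $CG-X^*GX=APA$, and so
\begin{align*}
[F]_{X,CG-X^*GX}=[AF]_{X,P}\Ge0,\qquad F\in\ff_\pp.
\end{align*}
By Lemma~\ref{descent}, $[\,\cdot\,]_{X,G}\Ge0$ on $\ff_\pp$. Since
$G+P=I$, the operator $X$ is polynomially hyponormal.

Suppose, for a contradiction, that the converse holds whenever $|E|$ is a
positive multiple of the identity. Let $Y$ be any polynomially hyponormal
contraction, and put $D=I-Y^*Y$. For $q\in(0,1)$, take $X=\sqrt q\,Y$ and
$A=\sqrt{1-q}\,I$. The $B$-operator $T_{X,A}$ is a contraction, so by our
supposition it is polynomially hyponormal. The operator $P$ attached to it
in Theorem~\ref{free} is
\begin{align*}
P_q=I-(1-q)\sum_{n=0}^\infty q^nY^{*n}Y^n=qD+O(q^2)\qquad(q\to0),
\end{align*}
where the error is measured in the operator norm. Condition (c) of that
theorem gives $(q^{-1/2}R)P_q^{1/2}=P_q^{1/2}Y$ with $R$ polynomially
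hyponormal. So $[\,\cdot\,]_{Y,P_q}\Ge0$ on $\ff_\pp$ by
Lemma~\ref{induced}. Dividing by $q$ and letting $q\to0$, we see that
$[\,\cdot\,]_{Y,D}\Ge0$ on $\ff_\pp$.

By Lemma~\ref{induced} again, there is a polynomially hyponormal
contraction $Y'$ on $\overline{\ob{D}}$ with $Y'D^{1/2}=D^{1/2}Y$.
Consequently, for all $n\in\zbb_+$ and all vectors $f$,
\begin{align*}
\is{\beta_{n+1}(Y)f}{f}=\sum_{j=0}^n(-1)^j\binom nj\|D^{1/2}Y^jf\|^2
=\is{\beta_n(Y')D^{1/2}f}{D^{1/2}f}.
\end{align*}
Induction on $n$ now shows that $\beta_n(Y)\Ge0$ for all $n$ and all
polynomially hyponormal contractions $Y$. By Agler's theorem and scaling,
every polynomially hyponormal operator is subnormal. This contradicts the
theorem of Curto and Putinar.
\end{proof}

\end{document}
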